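\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}\newcommand{\bbC}{\mathbb{C}}
\newcommand{\caL}{\mathcal{L}}\newcommand{\caC}{\mathcal{C}}
\newcommand{\caK}{\mathcal{K}}\newcommand{\caG}{\mathcal{G}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\IC}{\mathrm{IC}}\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pH}{{}^pH}\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}
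\numberwithin{equation}{section}

\title[Resolutions by standard modules]{Resolutions of irreducible representations of $p$-adic groups by standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Renard has resolved the ladder representations of the $p$-adic general linear and classical groups by standard modules, graded by the dimensions of the orbits of their Langlands parameters. He has asked which irreducible representations have such resolutions of Cousin type. We give a necessary and sufficient condition, in terms of weights on the variety of Langlands parameters. It holds for every irreducible representation of these groups, and for the unipotent representations of all reductive $p$-adic groups. For $\mathbf{GL}_m$ we also settle the question for arbitrary gradings, and we list the unitary representations which have a resolution. For the regular representations of good parity of $\mathbf{Sp}(2n)$ and $\mathbf{SO}(2n+1)$, a resolution of Cousin type exists exactly when all the coefficients of the character formula are $\pm1$, and exactly when an explicit variety is rationally smooth. This yields a $p$-adic analogue of Johnson's resolutions, with a converse.
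\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a $p$-adic field $F$. In the Grothendieck group, an irreducible representation $\pi$ of $G$ is an integral combination of standard modules. One would like this identity to come from an exact sequence
\[0\to\caK_N\to\cdots\to\caK_1\to\caK_0\to\pi\to0\]
in which each $\caK_k$ is a direct sum of standard modules. We call such a sequence a \emph{resolution} of $\pi$. The \emph{degree} of a standard module is the dimension of the orbit of its Langlands parameter, minus the same dimension for $\pi$. A resolution is \emph{of Cousin type} if all the summands of $\caK_k$ have degree $k$.

Renard has constructed resolutions of Cousin type, in their dual form, for the ladder representations of $\GL_m(F)$ \cite{Ren26a} and for Atobe's ladder representations of $\mathbf{Sp}(2n,F)$ and $\mathbf{SO}(2n+1,F)$ (\cite{Ato24}, \cite{Ren26b}). In the introduction of \cite{Ren26b} he poses two problems: to find all the irreducible representations which have such a resolution, and to explain how the geometry of the parameters determines the grading.

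We solve both problems for $p$-adic groups, whenever the representations are described by an extension algebra as in Solleveld's theorem (\S\ref{ssec:ext}). Let $K$ be a standard module, with parameter a local system $\xi$ on an orbit $j:O\to V$ of Vogan's variety. Consider the occurrences of the simple perverse sheaf of $\pi$ in the perverse cohomology of $j_!\xi[\dim O]$. Each occurrence has a perverse degree $-i\leq0$, and a weight which exceeds the dimension of the orbit of $\pi$ by an integer $w\geq0$. We prove (Theorem \ref{thm:main}) that
\begin{enumerate}
\item in any minimal resolution of $\pi$, the copies of $K$ correspond to these occurrences, and they lie in the terms $\caK_k$ with $k=\deg K-i-w$;
\item $\pi$ has a resolution of Cousin type if and only if $i=w=0$ for every occurrence and every $K$;
\item $\pi$ has a resolution as soon as $w=0$ for every occurrence and every $K$, and for $G=\GL_m(F)$ this condition is also necessary.
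\end{enumerate}

We then make the criterion explicit in two situations. The first is the unitary dual of $\GL_m(F)$, for which Theorem \ref{thm:unitary} gives the complete list. For instance, the representation with Arthur parameter $\bigoplus_k\rho_k\boxtimes S_{a_k}\boxtimes S_{b_k}$ has a resolution if and only if
\[|a_k-a_l|\geq b_k+b_l-2\]
whenever $k\neq l$, $\rho_k\simeq\rho_l$ and $a_k+b_k\equiv a_l+b_l\bmod2$.

The second is that of the representations of good parity of $\mathbf{Sp}(2n,F)$ and $\mathbf{SO}(2n+1,F)$. To each of them we attach an orbit closure $Y$ of a group $\mathrm{GL}_{p_+}\times\mathrm{GL}_{p_-}$ on a flag variety (or a product of such closures). The local intersection cohomology of $Y$ gives the character of $\pi$. Call $\pi$ \emph{regular} if the strings of its parameter have distinct tops. For such a $\pi$, the following are equivalent (Theorem \ref{thm:classical}):
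\begin{itemize}
\item $\pi$ has a resolution of Cousin type;
\item the non-zero coefficients of its character formula are all $\pm1$;
\item an explicit open subset of $Y$ is rationally smooth.
\end{itemize}
For Atobe's ladder representations, $Y$ is the whole flag variety. This gives a new proof of the main theorem of \cite{Ren26b}, with a list of the terms which is free of cancellation. More generally, we obtain resolutions for all the members of M\oe glin's Arthur packets with discrete diagonal restriction and $a_k\geq b_k$. These are the $p$-adic counterparts of Johnson's resolutions of the modules $A_{\mathfrak q}(\lambda)$ \cite{Joh84}. Among the regular representations with non-negative tops, only those with the same combinatorial shape have a resolution of Cousin type (Corollary \ref{cor:chains}).

Three questions are left open. We prove the necessity in (3) only for $\GL_m(F)$. We do not know whether the Kazhdan--Lusztig polynomials always suffice to decide the condition in (2). Finally, we do not treat real groups.

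\subsection*{Earlier work}
The following results are the closest to ours.
\begin{itemize}
\item In a regular block of the category $\mathcal O$, a simple module has a BGG resolution exactly when its Schubert variety is rationally smooth. Boe and Hunziker \cite{BH09} and Mazorchuk and Mr\dj en \cite{MM20} study the parabolic and singular blocks, and Dhillon \cite{Dhi19} gives a sheaf-theoretic account. These works rely on Koszulity, or on a realization of the modules as perverse sheaves. Neither is available for a general $p$-adic group.
\item For $\GL_m(F)$, Barbasch and Ciubotaru \cite{BC15} resolve the ladder representations by means of the Arakawa--Suzuki functor. Lapid and M\'inguez \cite{LM18} introduce the regular multisegments, and relate their determinantal formulas to the smoothness of Schubert varieties.
\item Kato \cite{Kat17} obtains projective resolutions over extension algebras from weight filtrations. Our \S\ref{sec:weights} follows his method. The closing remark of \cite{Ren26b} proposes a condition for Cousin resolutions in terms of $\Ext$ groups from Kato's modules, for parameters of discrete type.
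\item The comparison of Vogan's varieties with flag varieties begins with Zelevinsky \cite{Zel85}. For classical groups, see Barchini and Trapa \cite{BT}, Kinser, Lanini and Rajchgot \cite{KLR}, and Deng, Huang, Xu and Zhao \cite{DHXZ26}. When the tops are positive, \cite{DHXZ26} contains the morphism of Lemma \ref{lem:flags} and the resulting comparison of characters with real unitary groups. Ladder representations require tops of both signs.
\end{itemize}

\subsection*{Structure of the proof}
The representations are modules over a graded extension algebra $A$, and everything is computed there.

\emph{The multiplicities} (\S\ref{sec:weights}, geometry). Certain $\mathrm{Tor}$ groups over $A$ count the copies of each standard module in a minimal resolution. They are computed by the weight filtrations of the complexes $j_!\xi$. This gives (1).

\emph{The construction} (\S\ref{sec:johnson}). We grade $A$ by using the intersection complexes \emph{without} their perverse shift. The standard modules then live in non-positive degrees, and they are projective among the modules with this property (Proposition \ref{prop:proj}). This replaces the property (Inj) of \cite{Ren26b}, and it needs no assumption on the parameter. The resolution is built by successive kernels, in the manner of Johnson.

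\emph{The explicit forms} (\S\S\ref{sec:gl} and \ref{sec:classical}). For a unitary representation of $\GL_m(F)$, the obstruction already appears on the open orbit, where we find it by counting points. For the classical groups, a smooth morphism transports the problem to the orbits of an orthogonal group on a flag variety, where Vogan's duality computes the weights.

\subsection*{On the use of artificial intelligence}
The results and proofs of this paper were found and written by the AI assistant Claude (Anthropic).

\section{Preliminaries}\label{sec:prelim}

Fix a cuspidal support for $G$. Let $\caC$ be the category of the representations of finite length whose irreducible subquotients all have this cuspidal support. A \emph{standard module} is an induced representation as in the quotient form of the Langlands classification, so it has a simple head. Contragredients turn our resolutions into the coresolutions by costandard modules of \cite{Ren26b}. For the general linear and classical groups, one may also apply the Gelfand--Kazhdan or MVW involution, so that $\pi$ is unchanged.

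\subsection{Langlands parameters}\label{ssec:param}
Let $V$ be Vogan's variety for the infinitesimal character of $\caC$, and let $H$ be the reductive group acting on it, as in \cite{Sol25}. (They are denoted $\widehat{\mathfrak g}_{-1}$ and $G_0$ in \cite{Ren26b}.) The variety $V$ is a vector space with finitely many $H$-orbits, and $H$ may be disconnected.

A \emph{pair} $\lambda=(O_\lambda,\xi_\lambda)$ consists of an orbit and an irreducible equivariant local system on it. Let $j_\lambda:O_\lambda\to V$ be the inclusion and $d(\lambda)=\dim O_\lambda$. We fix a point $x_\lambda\in O_\lambda$, and view $\xi_\lambda$ as a representation of the component group $\Gamma_\lambda$ of its stabilizer. We write $\lambda<\mu$ if $O_\lambda\subset\overline{O_\mu}\smallsetminus O_\mu$.

Throughout the paper, $\IC_\lambda$ is the intersection complex whose restriction to $O_\lambda$ is $\xi_\lambda$ \emph{in degree $0$}. Thus $\IC_\lambda[d(\lambda)]$ is perverse. We give $\xi_\lambda$ the weight $0$. By Lusztig (\cite{Lus95b}; see also \cite{Ren26b}, \S7.3),
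\begin{equation}\label{eq:pure}
\caH^a(\IC_\lambda)\text{ is pure of weight }a,\text{ and is zero unless }a\in2\bbZ_{\geq0}.
\end{equation}
The Kazhdan--Lusztig polynomials are
\[h_{\lambda\mu}(q)=\sum_a\,[\caH^{2a}(\IC_\mu)|_{O_\lambda}:\xi_\lambda]\,q^a.\]
The pairs are partitioned into \emph{series} by their cuspidal supports, and $h_{\lambda\mu}=0$ unless $\lambda$ and $\mu$ lie in the same series (\cite{Lus95a}, \cite{AMS18}). By induction on the orbits, the perverse constituents of $j_{\mu!}\xi_\mu$ lie in the series of $\mu$.

Complex conjugation of the coefficients exchanges each $\xi_\lambda$ with its dual. Its composite with Verdier duality is therefore an anti-equivalence $\overline{\mathbb D}$ which fixes $\IC_\lambda[d(\lambda)]$ and exchanges $j_{\lambda!}\xi_\lambda[d(\lambda)]$ with $j_{\lambda*}\xi_\lambda[d(\lambda)]$.

\subsection{Extension algebras and standard modules}\label{ssec:ext}
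For a series $\Lambda$, put
\[\caL=\bigoplus_{\lambda\in\Lambda}\IC_\lambda,\qquad A=\Ext^\bullet(\caL,\caL),\]
where $\Ext$ is taken in the $H$-equivariant derived category. Let $e_\lambda\in A$ be the projection onto $\IC_\lambda$. Since the $\IC_\lambda[d(\lambda)]$ are simple perverse sheaves,
\begin{equation}\label{eq:positive}
\Ext^n(\IC_\lambda,\IC_\mu)=0\qquad\text{for }n\leq d(\mu)-d(\lambda),
\end{equation}
except for the line $\bbC e_\lambda$ when $\lambda=\mu$ and $n=0$. The sum of these groups for $n>d(\mu)-d(\lambda)$ is an ideal of $A$. A module is \emph{nilpotent} if a power of this ideal kills it. The simple nilpotent right modules $L_\lambda$ have dimension one, and we place them in degree $0$. Put
\[K_\lambda=\Hom_{\Gamma_\lambda}\big(H^\bullet(\caL_{x_\lambda}),\xi_\lambda\big).\]
This is a graded right $A$-module. By \eqref{eq:pure}, it lives in even degrees $\leq0$. It contains $L_\lambda$ once, in degree $0$, and its other constituents are shifts of modules $L_\mu$ with $\mu>\lambda$.

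We assume from now on that $\caC$ is \emph{geometric}, in the following sense. For some series $\Lambda$, the category $\caC$ is equivalent to that of the finite-dimensional nilpotent right $A$-modules, and the standard modules correspond to the $K_\lambda$, with heads $L_\lambda$. By \cite{Sol25}, Theorem 5.4, in the form recalled in \cite{Ren26b}, \S7.3, this holds for:
\begin{itemize}
\item the classical groups, and the inner forms of $\GL_m$ and $\mathbf{SL}_m$;
\item the principal series of the quasi-split groups;
\item the unipotent representations of all reductive groups.
\end{itemize}
These references use left modules and costalks. Verdier duality converts their statement into ours and dualizes the local systems, which changes none of the integers defined below.

\subsection{Weights}\label{ssec:weights}
We use Saito's mixed Hodge modules \cite{Sai90}, with coefficients extended to a number field over which the $\xi_\lambda$ are defined. The equivariant statements reduce to the usual ones on finite-dimensional approximations of the Borel construction. We need the following facts.
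\begin{itemize}
\item The functors $j_!$ do not increase weights.
\item There is no non-zero morphism from a complex of weights $\leq a$ to a complex of weights $>a$.
\item A pure complex is a direct sum of shifted simple perverse sheaves.
\item For a linear algebraic group $S$, the group $H^n_S(\mathrm{pt})$ is pure of weight $n$.
\end{itemize}
We call a graded mixed Hodge structure \emph{pure} if its part of degree $n$ has weight $n$ for all $n$.

\section{The weights of the strata and the main theorem}\label{sec:main}

\subsection{The multiplicities}
For two pairs $\lambda,\mu$ and two integers $i,w$, put
\begin{equation}\label{eq:m}
m_{\lambda\mu}(i,w)=\Big[\Gr^W_{d(\lambda)+w}\,\pH^{-i}\big(j_{\mu!}\xi_\mu[d(\mu)]\big):\IC_\lambda[d(\lambda)]\Big].
\end{equation}
Their alternating sums are the polynomials
\begin{equation}\label{eq:C}
C_{\lambda\mu}(q)=\sum_{i,w}(-1)^{d(\mu)-d(\lambda)+i}\,m_{\lambda\mu}(i,w)\,q^{w/2}.
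\end{equation}
Record the weights by powers of $q^{1/2}$ in the Grothendieck group of sheaves. Then $[j_{\mu!}\xi_\mu]=\sum_\lambda C_{\lambda\mu}[\IC_\lambda]$, and $[\IC_\mu]=\sum_\lambda h_{\lambda\mu}[j_{\lambda!}\xi_\lambda]$ by \eqref{eq:pure}. So the matrix $(C_{\lambda\mu})$ is the inverse of $(h_{\lambda\mu})$, and the character formula reads
\begin{equation}\label{eq:char}
[L_\lambda]=\sum_\mu C_{\lambda\mu}(1)\,[K_\mu].
\end{equation}

\subsection{The main theorem}
A resolution is \emph{minimal} if no component $K_\mu\to K_\nu$ of its differential is an isomorphism. By Gaussian elimination, every resolution is the direct sum of a minimal one and a contractible complex.

\begin{thm}[Main theorem]\label{thm:main}
Let $\pi=L_\lambda$ be an irreducible representation in a geometric category $\caC$. The integers $m_{\lambda\mu}(i,w)$ vanish unless $i\geq0$ and $w\in2\bbZ_{\geq0}$. Moreover:
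\begin{enumerate}
\item In a minimal resolution of $\pi$, the multiplicity of $K_\mu$ in $\caK_k$ is
\[\sum_{i+w=d(\mu)-d(\lambda)-k}m_{\lambda\mu}(i,w).\]
\item $\pi$ has a resolution of Cousin type if and only if $m_{\lambda\mu}(i,w)=0$ for all $\mu$ and all $(i,w)\neq(0,0)$.
\item If $m_{\lambda\mu}(i,w)=0$ for all $\mu$, all $i$ and all $w\neq0$, then $\pi$ has a resolution. For $G=\GL_m(F)$ the converse holds.
\end{enumerate}
\end{thm}

\noindent The proof is given in \S\ref{ssec:proof}.

\begin{rmk}
The integer $i$ cannot be ignored. Take $G=\GL_3(F)$, and the unramified representation $\pi$ with exponents $1,0,0$. Then $V=\bbC^2$ has two orbits, and $\pi$ is attached to the origin. The open orbit has degree $2$, and gives one occurrence, with $(i,w)=(1,0)$. Accordingly, $\pi$ has a resolution of length one, which is not of Cousin type.
\end{rmk}

\noindent Here is a first application, valid in all types. It covers the unramified representations of the split groups.

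\begin{cor}
Let $\pi$ be attached to the zero orbit and the trivial local system. Then $\pi$ has a resolution of Cousin type if and only if $H^\circ$ acts on $V$ through a torus.
\end{cor}

\begin{proof}
Let $O$ be the orbit of a highest weight vector of an irreducible $H^\circ$-submodule of $V$, and let $\mu=(O,\bbC)$. Then $\overline O=O\cup\{0\}$. The cone of $j_{\mu!}\bbC\to\IC_\mu$ is the stalk of $\IC_\mu$ at $0$, whose $H^0$ contains the trivial character. Hence $m_{\lambda\mu}(\dim O-1,0)\neq0$. So a resolution of Cousin type forces $\dim O=1$, and all the irreducible $H^\circ$-submodules of $V$ are lines.

Conversely, suppose that $V$ is a sum of stable lines. Their characters are linearly independent, since there are finitely many orbits. So the $H^\circ$-orbits are the coordinate tori. Forgetting the equivariance, each $j_{\mu!}\xi_\mu[d(\mu)]$ is a sum of external products of sheaves on $\bbC$. The factors are the skyscraper sheaf at $0$ or complexes $j_!\chi[1]$, with $\chi$ a rank one local system of finite order on $\bbC^\times$. They are perverse, and each of their constituents has weight equal to the dimension of its support. So $i=w=0$.
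\end{proof}

\section{Weights and extension algebras}\label{sec:weights}

Fix $\mu\in\Lambda$, and write $j=j_\mu$, $\xi=\xi_\mu$. The arguments of this section follow \cite{Kat17}, \S2. We give them in full, since $H$ is not assumed to be connected and we need the exact gradings.

\subsection{The weight complex}
Put
\[\caG_k=\bigoplus_n\big(\Gr^W_{n-k}\,\pH^n(j_!\xi)\big)[k-n].\]
This complex is pure of weight $0$. It vanishes for $k<0$, because $j_!\xi$ has weights $\leq0$. By \eqref{eq:m}, the underlying complex of sheaves is
\begin{equation}\label{eq:Gk}
\caG_k\simeq\bigoplus_{\lambda\in\Lambda}\ \bigoplus_{i+w=d(\mu)-d(\lambda)-k}\IC_\lambda[-w]^{\oplus m_{\lambda\mu}(i,w)}.
\end{equation}

\begin{lemma}\label{lem:weightcx}
The complex $j_!\xi$ has a finite filtration by distinguished triangles whose successive quotients, starting from the top, are $\caG_0$, $\caG_1[-1]$, $\caG_2[-2]$, etc. The connecting maps $\partial:\caG_k\to\caG_{k+1}$ vanish on perverse cohomology. Moreover $\caG_0=\IC_\mu$, and for $k>0$ only pairs $\lambda<\mu$ occur in $\caG_k$.
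\end{lemma}

\begin{proof}
The perverse truncations and the weight filtrations present $j_!\xi$ as an iterated extension of the pure complexes $(\Gr^W_a\,\pH^n(j_!\xi))[-n]$, of weight $a-n$. An extension of two pure complexes splits if the weight of the quotient is at most that of the subobject (\S\ref{ssec:weights}). So we may exchange adjacent pieces until the weights decrease from the top, and then collect the pieces of equal weight. This gives the filtration.

The pieces have together as many perverse constituents as $j_!\xi$. Hence all the connecting maps vanish on perverse cohomology. In particular $j_!\xi\to\caG_0$ is surjective on perverse cohomology. There is no non-zero map from $j_!\xi$ to a complex supported on the boundary of $O_\mu$, so $\caG_0$ has no summand with such a support. The only constituent of $j_!\xi$ not supported on the boundary is $\IC_\mu$, and it lies in $\caG_0$.
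\end{proof}

\subsection{The Tor groups}
Let $\widetilde K_\mu=\Ext^\bullet(j_!\xi,\caL)$. It is a graded left $A$-module. For a right $A$-module $M$, put
\[T^\mu_k(M)=\mathrm{Tor}^A_k(M,\widetilde K_\mu).\]
These spaces are graded when $M$ is.

\begin{prop}\label{prop:tor}
\begin{enumerate}
\item[(a)] The modules $\Ext^\bullet(\caG_k,\caL)$, with the maps induced by $\partial$, form a graded projective resolution of $\widetilde K_\mu$.
\item[(b)] $T^\mu_0(K_\mu)$ is a line in degree $0$, and $T^\mu_k(K_\nu)=0$ if $k\neq0$ or $\nu\neq\mu$.
\item[(c)] The part of degree $-w$ of $T^\mu_k(L_\lambda)$ has dimension $m_{\lambda\mu}(i,w)$, where $i=d(\mu)-d(\lambda)-k-w$.
\item[(d)] $T^\mu_0(M)$ is a quotient of $Me_\mu$. If $T^\nu_0(M)=0$ for all $\nu\in\Lambda$, then $M=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:pure} and duality, the restrictions $j_\nu^*\IC_\lambda$ and $j_\nu^!\IC_\lambda$ are pure. The equivariant cohomology of an orbit is pure. Hence $\widetilde K_\mu=\Ext^\bullet(\xi,j^!\caL)$ is pure. Filtering $V$ by the orbits, we see that $\Ext^\bullet(\caG_k,\caL)$ is pure as well.

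Let $\Theta$ be either the functor $\Ext^\bullet(-,\caL)$, or the functor of stalk cohomology at $x_\nu$. In both cases $\Theta(j_!\xi)$ and the $\Theta(\caG_k)$ are pure. Lemma \ref{lem:weightcx} gives a spectral sequence converging to $\Theta(j_!\xi)$, whose first page is the complex $\Theta(\caG_\bullet)$. In its $k$-th column, the weight minus the total degree is $k$ for the first functor, and $-k$ for the second. The differentials preserve the weight and raise the total degree by one. So the sequence degenerates on the second page. Since the abutment is pure, only the column $k=0$ survives. Thus $\Theta(\caG_\bullet)$ has homology $\Theta(j_!\xi)$ at $k=0$, and no other homology.

For the first functor, this is (a). For the second, note that
\[K_\nu\otimes_A\Ext^\bullet(\caG_k,\caL)=\Hom_{\Gamma_\nu}\big(H^\bullet((\caG_k)_{x_\nu}),\xi_\nu\big).\]
The stalk of $j_!\xi$ is $\xi$ on $O_\mu$ and $0$ elsewhere. This gives (b).

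Since $\partial$ vanishes on perverse cohomology, none of its components in the decomposition \eqref{eq:Gk} is an isomorphism. So the complex $L_\lambda\otimes_A\Ext^\bullet(\caG_\bullet,\caL)$ has zero differential. The module $\Ext^\bullet(\IC_\lambda[-w],\caL)$ is a copy of $Ae_\lambda$ generated in degree $-w$. This gives (c).

By (a), $\widetilde K_\mu$ is the quotient of $Ae_\mu$ by the image of a sum of shifts of modules $Ae_\lambda$ with $\lambda<\mu$. So $T^\mu_0(M)$ is a quotient of $Me_\mu$, and is equal to it if $Me_\lambda=0$ for all $\lambda<\mu$. If $M\neq0$, a minimal $\nu$ with $Me_\nu\neq0$ therefore satisfies $T^\nu_0(M)\neq0$.
\end{proof}

\section{A construction by successive kernels}\label{sec:johnson}

\subsection{Projectivity of the standard modules}
Let $\kappa_\mu\in K_\mu e_\mu$ be the identity of $\xi_\mu$. It has degree $0$.

\begin{prop}\label{prop:proj}
Let $M$ be a graded right $A$-module which vanishes in positive degrees. For every $y\in Me_\mu$ of degree $0$, there is a unique graded homomorphism $K_\mu\to M$ sending $\kappa_\mu$ to $y$.
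\end{prop}

\begin{proof}
Write $j=j_\mu$. Restricting to $O_\mu$, and then to $x_\mu$, gives graded homomorphisms
\[e_\mu A=\Ext^\bullet(\caL,\IC_\mu)\xrightarrow{\ \alpha_\mu\ }\Ext^\bullet(\caL,j_*\xi_\mu)\xrightarrow{\ \beta\ }K_\mu,\]
whose composite sends $e_\mu$ to $\kappa_\mu$. The map $e_\mu A\to M$ defined by $y$ kills all the elements of positive degree. So it suffices to show that $\alpha_\mu$ and $\beta$ are surjective, and that their kernels are generated by elements of positive degree.

Apply $\overline{\mathbb D}$ to Proposition \ref{prop:tor}(a). We find that $\alpha_\mu$ is surjective, and that its kernel is generated by elements of the groups $\Ext^n(\IC_\lambda,\IC_\mu)$ with $\lambda<\mu$. By \eqref{eq:positive}, these have degree $n>d(\mu)-d(\lambda)>0$.

The complex $j^*\caL$ is pure. So it is a direct sum of complexes $\xi_\nu[-a]$, with $\nu\in\Lambda$ and $O_\nu=O_\mu$. Hence $\Ext^\bullet(\caL,j_*\xi_\mu)$ is the direct sum, over these summands and over $n\geq0$, of the groups $\Ext^n(\xi_\nu,\xi_\mu)$. The map $\beta$ is the projection onto the terms with $n=0$, so it is surjective. Its kernel is spanned by composites
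\[\caL\longrightarrow j_*\xi_\nu[-a]\longrightarrow j_*\xi_\mu[n-a],\qquad n>0.\]
The first arrow factors through $\IC_\nu[-a]$, because $\alpha_\nu$ is surjective. So such a composite lies in the submodule generated by a morphism $\IC_\nu\to j_*\xi_\mu[n]$, which has degree $n>0$.
\end{proof}

\subsection{Successive kernels}
Call a finite-dimensional graded right $A$-module $M$ \emph{level} if it vanishes in positive degrees and all the spaces $T^\mu_k(M)$ are concentrated in degree $0$.

\begin{lemma}\label{lem:kernel}
If $M$ is level, there is an exact sequence of graded modules
\[0\to M'\to\caK\to M\to0\]
in which $\caK$ is a direct sum of modules $K_\mu$, and $T^\mu_k(M')\simeq T^\mu_{k+1}(M)$ for all $\mu$ and all $k\geq0$. In particular $M'$ is level.
\end{lemma}

\begin{proof}
For each $\mu$, lift a basis of $T^\mu_0(M)$ to elements of degree $0$ of $Me_\mu$. This is possible by Proposition \ref{prop:tor}(d). By Proposition \ref{prop:proj}, these elements define a graded map $f:\caK\to M$, with one summand $K_\mu$ for each element.

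By Proposition \ref{prop:tor}(b), every $T^\mu_0(f)$ is bijective. The functors $T^\mu_0$ are right exact, so they kill the cokernel of $f$. Hence $f$ is surjective, by Proposition \ref{prop:tor}(d). Let $M'$ be its kernel. It vanishes in positive degrees, as $\caK$ does. The long exact sequence and Proposition \ref{prop:tor}(b) give the isomorphisms.
\end{proof}

\subsection{Proof of the main theorem}\label{ssec:proof}
The functor $j_{\mu!}$ is right exact for the perverse $t$-structure, so $i\geq0$. The kernel of $K_\lambda\to L_\lambda$ is an extension of modules $L_\nu$ with $\nu>\lambda$, placed in even degrees $\leq0$. By Proposition \ref{prop:tor}(b) and descending induction on $\lambda$, the spaces $T^\mu_k(L_\lambda)$ live in even degrees $\leq0$. So $w\in2\bbZ_{\geq0}$, by Proposition \ref{prop:tor}(c).

\emph{Part (1).} Let $\caK_\bullet$ be a minimal resolution, not assumed to be graded. By Proposition \ref{prop:tor}(b), the complex $T^\mu_0(\caK_\bullet)$ computes $T^\mu_\bullet(\pi)$, and the dimension of its $k$-th term is the multiplicity of $K_\mu$ in $\caK_k$. The head of $K_\mu$ is simple and occurs only once in $K_\mu$, so $\mathrm{End}(K_\mu)=\bbC$. By minimality, the components $K_\mu\to K_\mu$ of the differential are zero. Hence the complex $T^\mu_0(\caK_\bullet)$ has zero differential, and Proposition \ref{prop:tor}(c) gives the formula.

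\emph{Part (3), existence.} By Proposition \ref{prop:tor}(c), the hypothesis says that $M_0=L_\lambda$ is level. Lemma \ref{lem:kernel} gives exact sequences
\[0\to M_{k+1}\to\caK_k\to M_k\to0,\qquad T^\mu_0(M_k)\simeq T^\mu_k(L_\lambda).\]
The last space vanishes for $k>\dim V$, so $M_k=0$ for such $k$. Splicing the sequences gives a resolution.

\emph{Part (2).} A resolution of Cousin type is minimal, since no standard module occurs in two of its terms. By (1), $m_{\lambda\mu}(i,w)\neq0$ then implies $i+w=0$, that is, $i=w=0$. Conversely, if this condition holds, $\pi$ has a resolution by (3). A minimal one is of Cousin type by (1).

\emph{Part (3), converse.} Let $G=\GL_m(F)$. By Jacquet and Shalika \cite{JS83}, a standard module has a unique Whittaker functional up to a scalar, and this functional is non-zero on every non-zero submodule. Hence $\dim\Hom(K_\mu,K_\nu)\leq1$.

Suppose that this space is non-zero. Then $L_\mu$ occurs in $K_\nu$, so $x_\nu\in\overline{O_\mu}$. All the stabilizers are connected, so $K_\nu e_\mu$ contains the non-zero space $\caH^0(\IC_\mu)_{x_\nu}^*$ in degree $0$. Proposition \ref{prop:proj} then gives a non-zero graded homomorphism $K_\mu\to K_\nu$.

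Thus every homomorphism between standard modules is graded, and so is $K_\lambda\to L_\lambda$. Any resolution of $\pi$ is therefore a graded resolution by unshifted modules $K_\mu$. By Proposition \ref{prop:tor}(b), the spaces $T^\mu_k(\pi)$ are concentrated in degree $0$. So $w=0$. \qed

\section{Unitary representations of the general linear groups}\label{sec:gl}

\subsection{The statement}
For $\GL_m(F)$, the variety $V$ consists of the endomorphisms $N$ of a graded vector space which lower the exponent by one. The orbits are the multisegments: each Jordan string of $N$ is a segment, with a top and a bottom exponent. A segment $\Delta$ \emph{precedes} $\Delta'$ if they are linked and $\Delta$ has the smaller top. The codimension of an orbit is the number of pairs of its segments in which the first precedes the second. A product of segments in which no segment precedes a later one is a standard module \cite{Zel80}.

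By Tadi\'c \cite{Tad86}, an irreducible unitary representation is a product
\[\pi=u_1\times\cdots\times u_r,\]
in any order, where $u_k$ is a Speh representation twisted by $|\det|^{c_k}$ and $|c_k|<\frac12$. The segments of $u_k$ are consecutive translates of one segment, and the mean of their centres is $c_k$. For $k\neq l$, write $u_k\prec u_l$ if some segment of $u_k$ precedes some segment of $u_l$.

\begin{thm}\label{thm:unitary}
Let $\pi=u_1\times\cdots\times u_r$ be as above.
\begin{enumerate}
\item $\pi$ has a resolution if and only if $u_k\prec u_l$ implies $c_k<c_l$.
\item $\pi$ has a resolution of Cousin type if and only if $u_k\prec u_l$ never holds.
\end{enumerate}
\end{thm}

We use the following known facts (\cite{Ren26a}; see also \cite{BC15}). Each $u_k$ has a resolution of Cousin type. Its terms are the multisegments obtained by matching the tops of $u_k$ with its bottoms in all possible ways, empty segments being allowed, and each occurs once.

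This set of multisegments is stable under replacing two linked segments by their union and intersection. So it contains the multisegment $\omega_k$ of the open orbit. The representation attached to $\omega_k$ is tempered up to the twist, so all its segments have centre $c_k$. Let $\lambda_k$ be the multisegment of $u_k$. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:speh}
C_{\lambda_k\omega_k}(q)=\pm1.
\end{equation}
The multisegment of $\pi$ is $\lambda=\sum_k\lambda_k$. The centres of two linked segments differ by at least $1$, so $\omega=\sum_k\omega_k$ is the multisegment of the open orbit of $V$.

\begin{lemma}\label{lem:slide}
Suppose that $u_k$ and $u_l$ lie on the same cuspidal line. Then $u_k\prec u_l$ if and only if the largest top of $u_l$ exceeds the smallest top of $u_k$, and the same holds for the bottoms. In particular, $u_k\prec u_l$ as soon as a segment occurring in the resolution of $u_k$ precedes one occurring in the resolution of $u_l$.
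\end{lemma}

\begin{proof}
The condition is clearly necessary. For segments $\Delta$ of $u_k$ and $\Delta'$ of $u_l$, let $s$ be the smaller of the two integers $\mathrm{top}(\Delta')-\mathrm{top}(\Delta)$ and $\mathrm{bottom}(\Delta')-\mathrm{bottom}(\Delta)$. If the condition holds, then $s\geq1$ for the lowest $\Delta$ and the highest $\Delta'$. For the highest $\Delta$ and the lowest $\Delta'$, we have $s\leq c_l-c_k<1$. Moving one of the two segments by one step changes $s$ by one. So $s=1$ for some choice, and then $\Delta$ precedes $\Delta'$.
\end{proof}

\noindent For the Arthur parameter $\rho\boxtimes S_a\boxtimes S_b$, the tops run from $\frac{a-b}2$ to $\frac{a+b}2-1$, and the bottoms are their opposites. When all the $c_k$ vanish, Lemma \ref{lem:slide} turns both parts of Theorem \ref{thm:unitary} into the condition stated in the introduction.

\subsection{The obstruction on the open orbit}

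\begin{lemma}\label{lem:open}
If $u_k\prec u_l$ for some $k\neq l$ with $c_k\geq c_l$, then the polynomial $C_{\lambda\omega}(q)$ is not constant.
\end{lemma}

\begin{proof}
Number the factors so that $c_1\geq\cdots\geq c_r$ and $k<l$. We work over a finite field with $q$ elements. Let $\mathbf 1_\mu$ be the characteristic function of the orbit $\mu$. The functions $f_\nu=\sum_\mu h_{\mu\nu}(q)\mathbf 1_\mu$ form a basis of the invariant functions. Let $(\theta_\nu)$ be the dual basis, so that $\theta_\nu(\mathbf 1_\mu)=C_{\nu\mu}(q)$.

Write the graded vector space as $M_1\oplus\cdots\oplus M_r$, where $M_s$ is attached to $u_s$. For an invariant function $f$, let $\Res f(N_1,\ldots,N_r)$ be the average of $f$ over the $N$ which preserve each $M_1\oplus\cdots\oplus M_s$ and have diagonal blocks $N_1,\ldots,N_r$.

By Lusztig \cite{Lus91}, the coefficient of $f_{\nu_1}\otimes\cdots\otimes f_{\nu_r}$ in $\Res f_\nu$ is a Laurent polynomial in $q$ with non-negative coefficients. Its value at $q=1$ is the multiplicity of $L_\nu$ in $L_{\nu_1}\times\cdots\times L_{\nu_r}$ (see \cite{LNT03}). Since $\pi$ is irreducible, there is a scalar $z(q)$ such that
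\begin{equation}\label{eq:res}
(\theta_{\lambda_1}\otimes\cdots\otimes\theta_{\lambda_r})\circ\Res=z(q)\,\theta_\lambda.
\end{equation}

\emph{Step 1: evaluation on $\mathbf 1_\lambda$.} A tuple of orbits $(\mu_s)$ contributes only if $\lambda_s\leq\mu_s$ for all $s$ and $\sum_s\mu_s\leq\lambda$. The closure order is defined by ranks, which are additive. So $\mu_s=\lambda_s$ for all $s$. Hence $z(q)$ is the proportion of the points of $O_\lambda$ in the affine space of the $N$ with fixed diagonal blocks $N_s\in O_{\lambda_s}$.

All these $N$ have $O_\lambda$ in the closure of their orbit, so the points of $O_\lambda$ form a closed subset. This subset is proper. Indeed, a segment of $u_k$ precedes a segment of $u_l$, and a non-split extension of the second by the first replaces them by their union and intersection. So $z(q)\to0$ as the finite field grows.

\emph{Step 2: evaluation on $\mathbf 1_\omega$.} We claim that $\Res\mathbf 1_\omega=\mathbf 1_{\omega_1}\otimes\cdots\otimes\mathbf 1_{\omega_r}$. If all the $N_s$ lie in the open orbits, so does their direct sum. Then so does $N$, which degenerates to this sum.

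Conversely, let $N\in O_\omega$. A non-zero homomorphism from a string $\Delta$ to a string $\Delta'$ is either an isomorphism, or else $\Delta$ has a smaller centre than $\Delta'$. The strings of $N$ have centres $\leq c_1$, hence so do those of the submodule $M_1$. The mean exponent of $M_1$ is $c_1$, so all its strings have centre $c_1$. They are therefore pairwise unlinked, and $N_1\in O_{\omega_1}$. Moreover, all the non-zero components of the inclusion of $M_1$ are isomorphisms. So $M_1$ is a direct summand, and the quotient has multisegment $\omega_2+\cdots+\omega_r$. The claim follows by induction on $r$.

Now \eqref{eq:res} and \eqref{eq:speh} give $z(q)\,C_{\lambda\omega}(q)=\pm1$. By Step 1, $C_{\lambda\omega}(q)$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
If $\pi$ has a resolution, then $C_{\lambda\omega}$ is constant, by Theorem \ref{thm:main}(3) and \eqref{eq:C}. So the condition in (1) is necessary, by Lemma \ref{lem:open}.

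Assume that it holds, and number the factors so that $c_1\geq\cdots\geq c_r$. Parabolic induction is exact, so the product of the resolutions of the $u_k$ is a complex quasi-isomorphic to $\pi$. By Lemma \ref{lem:slide}, no segment precedes a later one in a summand $K_{\mu_1}\times\cdots\times K_{\mu_r}$. This summand is therefore the standard module of $\sum_k\mu_k$, which proves (1). It lies in the term of index $\sum_k(\operatorname{codim}\lambda_k-\operatorname{codim}\mu_k)$.

If $u_k\prec u_l$ never holds, the codimensions are additive by Lemma \ref{lem:slide}, and this resolution is of Cousin type. Otherwise $\sum_k\operatorname{codim}\lambda_k<\operatorname{codim}\lambda=\deg K_\omega$. The module $K_\omega$ occurs exactly once, so it remains in a minimal resolution, in a term of index smaller than its degree. By Theorem \ref{thm:main}(1), no resolution of $\pi$ is of Cousin type.
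\end{proof}

\begin{rmk}
The unitary representation $\mathbf 1_{\GL_3}\times\mathbf 1_{\GL_1}$ of $\GL_4(F)$ has no resolution. Yet its character formula has four terms, all with coefficient $\pm1$. So, without an assumption such as the regularity used below, a formula of this shape need not lift to a resolution.
\end{rmk}

\section{Classical groups}\label{sec:classical}

Let $G_n$ be $\mathbf{Sp}(2n,F)$ or the split group $\mathbf{SO}(2n+1,F)$. We use Arthur's parametrization, as in \cite{Ren26b}, \S\S1.1 and 3.2. We assume that the infinitesimal character is \emph{of good parity}. This means that it only involves twists $\rho|\cdot|^x$ with $\rho$ self-dual and $x\in E_\rho$. Here $E_\rho=\bbZ$ if $\rho$ has the same symmetry as the dual group, and $E_\rho=\frac12+\bbZ$ otherwise. This is the setting of \cite{Ato24}.

\subsection{Strings and signed involutions}\label{ssec:strings}
For $\mathbf{Sp}(2n,F)$, we replace the dual group by $\mathrm O(2n+1)=\mathrm{SO}(2n+1)\times\{\pm1\}$. For both families of groups, the parameters of $G_n$ are then the pairs on which $-1$ acts trivially, and $(V,H)$ is a product over $\rho$. We describe one factor. For several $\rho$, all the varieties and polynomials below are multiplied, the dimensions are added, and the conditions are imposed for each $\rho$.

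There is a graded space $M=\bigoplus_{y\in E}M_y$, where $E=E_\rho$, with a form $B$ which pairs $M_y$ with $M_{-y}$. The form is symmetric if $E=\bbZ$, and alternating otherwise. The group $H$ is that of the graded isometries, and $V$ is the space of the skew-adjoint endomorphisms $N$ of degree $-1$. An orbit is given by its Jordan strings $[x,y]$, with top $x$ and bottom $y$. This multiset is stable under $[x,y]\mapsto[-y,-x]$. A local system is given by a sign for each of the distinct blocks $[x,-x]$ which occur.

Fix $\pi=L_\lambda$, and let
\[x_1\leq\cdots\leq x_t\]
be the tops of all its strings, counted with multiplicity. We say that $\pi$ is \emph{regular} if they are distinct. The bottoms are the $-x_i$, so
\begin{equation}\label{eq:dim}
\dim M_y=\#\{i:x_i\geq y\}-\#\{i:x_i<-y\}.
\end{equation}

A \emph{signed involution} $\delta=(\iota,\varepsilon)$ is an involution $\iota$ of $\{1,\ldots,t\}$ with a sign $\varepsilon_i$ at each fixed point $i$. It is \emph{admissible} if
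\begin{itemize}
\item $x_i+x_{\iota(i)}\geq-1$ for all $i$;
\item $\varepsilon_i=\varepsilon_{i'}$ whenever $i,i'$ are fixed and $x_i=x_{i'}$;
\item $\varepsilon_i=1$ whenever $i$ is fixed and $x_i=-\frac12$.
\end{itemize}
An admissible $\delta$ \emph{lies over} a pair $\mu$ if the following two conditions hold. The strings of $\mu$ are the non-empty strings among the $[x_i,-x_{\iota(i)}]$. For each fixed point $i$ with $x_i\geq0$, the sign of $\mu$ at the block $[x_i,-x_i]$ is $\varepsilon_i$.

Let $K(\delta)$ be the direct sum of the standard modules $K_\mu$ such that $\delta$ lies over $\mu$. If $\pi$ is regular, an admissible $\delta$ lies over exactly one pair, and is determined by that pair.

\subsection{Orbits on flag varieties}\label{ssec:flags}
Give $\bbC^t$ a non-degenerate symmetric form. The orbits of $\mathrm O(t)$ on the complete flags are indexed by the involutions. The orbit $\mathcal O_\iota$ contains the flag with members $\langle v_i,\ldots,v_t\rangle$, where $(v_i)$ is a basis whose Gram matrix is the permutation matrix of $\iota$. The component group of its stabilizer is an elementary abelian $2$-group, with basis the sign changes of the $v_i$ such that $\iota(i)=i$. So a signed involution $\delta$ is the same thing as a pair $(\mathcal O_\iota,\xi_\delta)$ on the flag variety.

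\begin{lemma}\label{lem:flags}
Let $Z$ be the union of the $\mathcal O_\iota$ such that $x_i+x_{\iota(i)}\geq-1$ for all $i$. Then $Z$ is closed, and there is a smooth morphism of stacks $g:[Z/\mathrm O(t)]\to[V/H]$ with the following properties.
\begin{enumerate}
\item[(a)] For each pair $\mu$, the sheaf $g^*j_{\mu!}\xi_\mu$ is an iterated extension of the sheaves $j_{\delta!}\xi_\delta$, one for each $\delta$ lying over $\mu$.
\item[(b)] If $O_\mu$ is in the image of $g$, then $g^*\IC_\mu=\IC_{\gamma(\mu)}$, where $\gamma(\mu)$ is the signed involution over $\mu$ with the largest orbit. The map $\mu\mapsto\gamma(\mu)$ is injective. For the other pairs, $g^*\IC_\mu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the morphism.} Let $Z'$ be the variety of the decreasing filtrations $(\Phi^y)_{y\in E}$ of $\bbC^t$ such that
\[\dim\Phi^y=\#\{i:x_i\geq y\},\qquad(\Phi^{-y})^\perp\subset\Phi^y.\]
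A flag in $\mathcal O_\iota$ defines the filtration $\Phi^y=\langle v_i:x_i\geq y\rangle$, for which $(\Phi^{-y})^\perp=\langle v_i:-x_{\iota(i)}>y\rangle$. So $Z$ is the inverse image of $Z'$. In particular $Z$ is closed, and $Z\to Z'$ is a bundle whose fibres are products of flag varieties.

Let $y_0\in\{0,\frac12\}$ be the smallest non-negative element of $E$. For $N\in V$, the formula $b_N(u,v)=B(u,N^{2y_0}v)$ defines a symmetric form on $M_{y_0}$. To give $N$ is to give arbitrary maps $M_{y+1}\to M_y$ for $y\geq y_0$ and, if $y_0=\frac12$, an arbitrary symmetric form $b_N$. Likewise, $H$ is the product of the $\mathrm{GL}(M_y)$ for $y>0$ and, if $y_0=0$, of $\mathrm O(M_0)$.

For $\Phi\in Z'$ and $y\geq y_0$, put $M'_y=\Phi^y/(\Phi^{-y})^\perp$. By \eqref{eq:dim}, this space has the dimension of $M_y$. The inclusions induce maps $M'_{y+1}\to M'_y$. The form of $\bbC^t$ induces a form on $M'_{y_0}$, which is non-degenerate if $y_0=0$. This defines a morphism $g':[Z'/\mathrm O(t)]\to[V/H]$. Let $g$ be its composite with $Z\to Z'$.

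\emph{Step 2: smoothness.} Fix a filtered space $U^{y_0}\supset U^{y_0+1}\supset\cdots$ with $\dim U^y=\dim\Phi^y$. Let $\widetilde Z$ be the variety of the triples $(N,\varphi,e)$ such that:
\begin{itemize}
\item $N\in V$;
\item $\varphi=(\varphi_y:U^y\to M_y)_{y\geq y_0}$ is a family of surjections with $N\varphi_{y+1}=\varphi_y|_{U^{y+1}}$;
\item $e:U^{y_0}\to\bbC^t$ is injective, and $(eu,ev)=b_N(\varphi_{y_0}u,\varphi_{y_0}v)$.
\end{itemize}
The family $\varphi$ is freely determined by the restriction of each $\varphi_y$ to a complement of $U^{y+1}$ in $U^y$. So the couples $(N,\varphi)$ form an open subset of a vector bundle over $V$. The map which sends an injective $e$ to the induced symmetric form is a submersion. Hence $\widetilde Z\to V$ is smooth.

The formulas $\Phi^y=e(U^y)$ and $\Phi^{-y}=e(\ker\varphi_y)^\perp$, for $y\geq y_0$, define a map $\widetilde Z\to Z'$. For $y=0$ they agree, by a count of dimensions. A point of the fibre over $\Phi$ consists of a filtered isomorphism $U^{y_0}\simeq\Phi^{y_0}$ and of isomorphisms $M'_y\simeq M_y$, isometric for $y=0$. So $\widetilde Z\to Z'$ is a torsor under $\mathrm{Aut}(U^\bullet)\times H$. It follows that $g'$ and $g$ are smooth.

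\emph{Step 3: orbits and local systems.} For a flag in $\mathcal O_\iota$, the space $M'_y$ has as a basis the $v_i$ with $-x_{\iota(i)}\leq y\leq x_i$. So its image under $g$ has the strings $[x_i,-x_{\iota(i)}]$. For a fixed point $i$, the sign change of $v_i$ acts by $-1$ on the string $[x_i,-x_i]$ and trivially on the others. This string is empty if $x_i=-\frac12$. This proves (a).

The non-empty strings determine the multiset of all the couples $(x_i,x_{\iota(i)})$, since each remaining top $x$ is matched with $-1-x$. This multiset determines the orbit in $Z'$. Indeed, after changing the basis in the planes $\langle v_i,v_{\iota(i)}\rangle$ with $x_i=x_{\iota(i)}$, we may assume that all such $i$ are fixed, and $\iota$ is then unique up to renumbering equal tops.

Hence the inverse image of $O_\mu$ in $Z'$ is empty or a single orbit. With the basis just chosen, the sign changes show that the map of component groups is surjective. So distinct irreducible local systems have distinct irreducible inverse images. Smooth inverse image commutes with intermediate extension, and the image of $g'$ is open. Finally, $Z\to Z'$ is smooth with connected fibres, so it sends distinct simple perverse sheaves to distinct simple perverse sheaves, up to a shift. This proves (b).
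\end{proof}

\subsection{Clans}\label{ssec:clans}
The \emph{clan} of a signed involution $\delta$ is obtained by keeping $\iota$ and multiplying the sign of the $k$-th fixed point, in increasing order, by $(-1)^k$. Let $p_\pm$ be the number of transpositions of $\iota$ plus the number of signs $\pm$ of the clan. The clans of signature $(p_+,p_-)$ index the orbits $Q_\delta$ of $\mathrm{GL}_{p_+}\times\mathrm{GL}_{p_-}$ on the complete flags of $\bbC^t$ (see \cite{McG09}).

Let $\ell(\delta)=\dim Q_\delta$ and $Y_\gamma=\overline{Q_\gamma}$. We write $\delta\leq\gamma$ if the signatures agree and $Q_\delta\subset Y_\gamma$. In this case, let $P_{\delta\gamma}(q)$ be the Poincar\'e polynomial of the local intersection cohomology of $Y_\gamma$ along $Q_\delta$. Otherwise put $P_{\delta\gamma}=0$. The varieties $Y_\gamma$ are normal (\cite{Bri01}; see \cite{WWY18}), so $P_{\delta\gamma}(0)=1$ for $\delta\leq\gamma$.

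We use Vogan's duality between $\mathrm{GL}_t(\mathbb R)$ and the groups $\mathrm U(p_+,p_-)$ (\cite{Vog82}, Theorem 13.13; see also \cite{DHXZ26}). It is the bijection $(\mathcal O_\iota,\xi_\delta)\mapsto Q_\delta$, which is compatible with the cross actions and the Cayley transforms. For two adjacent fixed points $i,i+1$, the parity condition on one side reads $\varepsilon_i=\varepsilon_{i+1}$, and this says that the root is non-compact on the other side.

The duality states that the inverse of the matrix of the Kazhdan--Lusztig--Vogan polynomials of $\mathrm O(t)$ has the entries $(-1)^{\ell(\gamma)-\ell(\delta)}P_{\delta\gamma}(q)$. Moreover $d(\delta)-d(\gamma)=\ell(\gamma)-\ell(\delta)$ for $\delta\leq\gamma$.

The $\mathrm O(t)$-orbits are affinely embedded (\cite{HMSW87}, \S4), so the complexes $j_{\delta!}\xi_\delta[d(\delta)]$ are perverse. The stalks of the $\IC_\delta$ are pure \cite{LV83}. Hence \eqref{eq:m} and \eqref{eq:C} apply on the flag variety, and there is no cancellation in \eqref{eq:C}. We obtain
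\begin{equation}\label{eq:vogan}
m_{\gamma\delta}(i,w)=0\ \text{ for }i\neq0,\qquad\sum_wm_{\gamma\delta}(0,w)\,q^{w/2}=P_{\delta\gamma}(q).
\end{equation}

\subsection{Characters and resolutions}

\begin{thm}\label{thm:classical}
Let $\pi=L_\lambda$ be an irreducible representation of $G_n$ of good parity, and let $\gamma=\gamma(\lambda)$.
\begin{enumerate}
\item We have
\[[\pi]=\sum_{\delta\leq\gamma,\ \delta\text{ admissible}}(-1)^{\ell(\gamma)-\ell(\delta)}P_{\delta\gamma}(1)\,[K(\delta)].\]
\item If $P_{\delta\gamma}=1$ for all admissible $\delta\leq\gamma$, then $\pi$ has a resolution.
\item Assume that $\pi$ is regular. The admissible orbits form an open subset $Y_\gamma^{\mathrm{adm}}$ of $Y_\gamma$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $\pi$ has a resolution of Cousin type;
\item[(ii)] the non-zero coefficients of $[\pi]$ in the basis of standard modules are all $\pm1$;
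\item[(iii)] $Y_\gamma^{\mathrm{adm}}$ is rationally smooth.
\end{enumerate}
In this case, $\caK_k$ is the direct sum of the $K(\delta)$, where $Q_\delta$ runs over the orbits of codimension $k$ in $Y_\gamma^{\mathrm{adm}}$.
\end{enumerate}
\end{thm}

\begin{proof}
The orbit $O_\lambda$ is in the image of $g$, since the duality of its strings defines an involution of the indices. So $\gamma$ is defined. As $g$ is smooth, $g^*$ preserves weights and codimensions, and it is $t$-exact up to a shift. By Lemma \ref{lem:flags}(b), the occurrences of $\IC_\lambda$ in $j_{\mu!}\xi_\mu$ correspond to those of $\IC_\gamma$ in $g^*j_{\mu!}\xi_\mu$, with the same $w$. Lemma \ref{lem:flags}(a) and \eqref{eq:vogan} now give
\[C_{\lambda\mu}(q)=\sum_{\delta\text{ over }\mu}(-1)^{\ell(\gamma)-\ell(\delta)}P_{\delta\gamma}(q).\]
With \eqref{eq:char}, this proves (1).

Under the hypothesis of (2), $\IC_\gamma$ only occurs with $w=0$ in the sheaves $j_{\delta!}\xi_\delta$, $\delta$ admissible. The same is then true of their iterated extensions. So Theorem \ref{thm:main}(3) applies.

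Let $\pi$ be regular. Then $\mu\mapsto\gamma(\mu)$ is a bijection from the pairs on the image of $g$ onto the admissible $\delta$, and $g^*j_{\mu!}\xi_\mu=j_{\delta!}\xi_\delta$ for $\delta=\gamma(\mu)$. All the constituents of this sheaf are inverse images under $g$. By \eqref{eq:vogan}, every $\delta'\geq\delta$ is therefore admissible, and $Y_\gamma^{\mathrm{adm}}$ is open.

If $\delta\leq\gamma$, then $\IC_\lambda$ occurs in $j_{\mu!}\xi_\mu$, so $\mu$ is in the series of $\lambda$. Thus $K(\delta)=K_\mu$, of degree $\ell(\gamma)-\ell(\delta)$. We also have $m_{\lambda\mu}(i,w)=m_{\gamma\delta}(i,w)$. For a pair $\mu$ outside the open image of $g$, we have $m_{\lambda\mu}=0$.

By Theorem \ref{thm:main}(2) and \eqref{eq:vogan}, condition (i) says that the $P_{\delta\gamma}$ are constant for all admissible $\delta\leq\gamma$. By (1), condition (ii) says that they take the value $1$ at $q=1$. These polynomials have non-negative coefficients and constant term $1$. So both conditions say that they are equal to $1$, which is (iii). The terms are given by Theorem \ref{thm:main}(1).
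\end{proof}

\subsection{Chains of ladders and Arthur packets}

\begin{defi}
An interval of $\{1,\ldots,t\}$ is a \emph{ladder} for $\gamma=(\iota,\varepsilon)$ if, for some $l\geq0$, the involution $\iota$ exchanges its $s$-th element from the left with its $s$-th element from the right for $1\leq s\leq l$, and fixes the other elements, whose signs alternate. A regular representation is a \emph{chain of ladders} if, for each $\rho$, the set $\{1,\ldots,t\}$ is a disjoint union of ladders for its signed involution.
\end{defi}

\noindent Atobe's ladder representations are chains with a single ladder for each $\rho$. This follows from their definition (\cite{Ato24}, Definition 3.1), after omitting the formal block $\rho\boxtimes S_0$ if there is one.

\begin{cor}\label{cor:chains}
\begin{enumerate}
\item Every chain of ladders has a resolution of Cousin type, in which each standard module occurs at most once.
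\item Let $\psi=\bigoplus_k\rho_k\boxtimes S_{a_k}\boxtimes S_{b_k}$ be an Arthur parameter of $G_n$ with discrete diagonal restriction and with $a_k\geq b_k$ for all $k$. Then every member of the packet $\Pi_\psi$ has such a resolution.
\item A regular representation of good parity whose tops are all $\geq0$ has a resolution of Cousin type if and only if it is a chain of ladders.
\end{enumerate}
\end{cor}

\begin{proof}
On a ladder, the clan consists of nested transpositions around equal signs. This is the clan of the open orbit for its signature.

For a chain of ladders of sizes $t_1,\ldots,t_r$, the variety $Y_\gamma$ therefore has the following description. It consists of the flags whose member of dimension $t_1+\cdots+t_k$ is, for each $k$, the sum of a subspace of $\bbC^{p_+}$ and a subspace of $\bbC^{p_-}$, of prescribed dimensions. This is a bundle over a product of two partial flag varieties, whose fibres are products of flag varieties. So it is smooth, and (1) follows from Theorem \ref{thm:classical}(3).

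For (2), put $A_k=\frac{a_k+b_k}2-1$ and $B_k=\frac{a_k-b_k}2\geq0$. The hypothesis says that the intervals $[B_k,A_k]$ attached to one $\rho$ are disjoint. By M\oe glin's construction (\cite{Xu17}, Theorem 7.8; \cite{Ato22}, \S3), a member of $\Pi_\psi$ has the following Langlands data. For each $k$ there is an integer $0\leq l_k\leq b_k/2$, and the summand of index $k$ contributes:
\begin{itemize}
\item the strings $[B_k+s,-A_k+s]$ for $0\leq s<l_k$, together with their duals;
\item the blocks $[x,-x]$ for $B_k+l_k\leq x\leq A_k-l_k$, with alternating signs.
\end{itemize}
So the tops in $[B_k,A_k]$ form a ladder, and (1) applies.

In (3), every signed involution is admissible. So the condition is that the whole variety $Y_\gamma$ be rationally smooth. By McGovern's theorem (\cite{McG09}, with the list of patterns as in \cite{WWY18}), this holds if and only if the clan avoids
\[\begin{gathered}
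1212,\qquad1{+}{-}1,\qquad1{-}{+}1,\\
1{+}221,\qquad1{-}221,\qquad122{+}1,\qquad122{-}1,\qquad122331.
\end{gathered}\]
Here equal digits mark a transposition. The first pattern forbids crossings. By the last five, a transposition which encloses another one encloses one adjacent to it at both ends. By the second and third, an innermost transposition encloses only equal signs. So each outermost transposition bounds a ladder, and each remaining fixed point is a ladder of size one.
\end{proof}

\begin{rmk}
For a ladder representation, $Y_\gamma$ is the whole flag variety. So the terms of Renard's resolution are indexed by all the admissible clans of the given signature. The admissibility of the sign at $x_i=-\frac12$ is Atobe's convention on $S_0$.

Take for instance $\mathbf{Sp}(8,F)$, with tops $0,1,2$ and $l=1$, an example considered in \cite{Ren26b}. There are six clans of signature $(2,1)$. The terms $\caK_0,\caK_1,\caK_2$ have one, two and three summands, and the last three are discrete series.
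\end{rmk}

\begin{rmk}
Let $\pi$ be the representation of $\mathbf{SO}(21,F)$, with $\rho$ trivial, whose parameter has the strings $[\frac72,-\frac12]$ and $[\frac12,-\frac72]$, and the blocks $S_4$ and $S_6$ with the sign $+$. It is regular, and its clan is $1{-}{+}1$. The variety $Y_\gamma$ is the inverse image of a Schubert divisor in the Grassmannian of planes in $\bbC^4$. Its singularity is a quadric cone of dimension three, where $P_{\delta\gamma}=1+q$. So one discrete series occurs in $[\pi]$ with the coefficient $-2$, and $\pi$ has no resolution of Cousin type.
\end{rmk}

\end{document}
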